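\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{{\bf n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wD}{\widetilde{\Delta}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Asymptotics for two Nikishin systems]{Short proofs of the logarithmic and ratio asymptotics of mixed type multiple orthogonal polynomials for two Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fidalgo Prieto, L\'opez Garc\'{\i}a, L\'opez Lagomasino and Sorokin determined the logarithmic and ratio asymptotics of the mixed type linear forms of two Nikishin systems. We give short proofs of both theorems. For the first, we read the equilibrium conditions directly from the orthogonality relations, without the theory of external fields. For the second, we show by Cauchy's theorem that the limits of the ratios continue one another across the cuts. No form of Rakhmanov's theorem is used, and the multi-indices need only be asymptotically diagonal.
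\end{abstract}

\maketitle

{\it A.M.S. Subject Classification.} Primary: 30E10, 42C05; Secondary: 41A20.

\section{Introduction}

Let $\sigma_{-m_2},\ldots,\sigma_{m_1}$, where $m_1,m_2\geq0$, be finite Borel measures of constant sign on $\R$. We assume that the support $E_j$ of $\sigma_j$ is compact and infinite, and that the convex hulls $\Delta_j$ of the supports satisfy $\Delta_j\cap\Delta_{j+1}=\emptyset$. For all other $j$ these sets are taken to be empty. The measures $\sigma^1_k=\sigma_k$ and $\sigma^2_k=\sigma_{-k}$, $k\geq 0$, generate two Nikishin systems $(s^i_{0,0},\ldots,s^i_{0,m_i})$, $i=1,2$, by the rule
\[
ds^i_{j,k}=\widehat s^{\,i}_{j+1,k}\,d\sigma^i_j\quad(j\leq k),\qquad
\widehat s^{\,i}_{k+1,k}\equiv1,\qquad \widehat s(z)=\int\frac{ds(x)}{z-x}.
\]

All multi-indices $\n=(\n_1;\n_2)\in\mathbb{Z}_+^{m_1+1}\times\mathbb{Z}_+^{m_2+1}$ in this paper satisfy
\[
n_{1,0}\geq\cdots\geq n_{1,m_1}\geq1,\qquad n_{2,0}\geq\cdots\geq n_{2,m_2},\qquad |\n_1|=|\n_2|+1,
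\]
where $|\n_i|$ is the sum of the components. By linear algebra there are real polynomials $a_{\n,k}$, not all zero, with $\deg a_{\n,k}<n_{1,k}$, such that the forms
\[
\A_{\n,j}=\sum_{k=j}^{m_1}a_{\n,k}\,\widehat s^{\,1}_{j+1,k},\qquad j=0,\ldots,m_1,
\]
satisfy
\begin{equation}\label{def}
\int x^\nu\A_{\n,0}(x)\,ds^2_{0,k}(x)=0,\qquad 0\leq\nu<n_{2,k},\quad k=0,\ldots,m_2 .
\end{equation}
These are the mixed type multiple orthogonal polynomials. We normalize them so that $a_{\n,m_1}$ is monic, which determines them (Proposition \ref{normal}). The forms with negative index are
\[
\A_{\n,j-1}(z)=\int\frac{\A_{\n,j}(x)}{z-x}\,d\sigma_j(x),\qquad j=0,-1,\ldots,-m_2 .
\]

Logarithmic asymptotics were obtained by Nikishin for type I ($m_2=0$), see \cite[Chapter 5]{NS}, and by Gonchar, Rakhmanov and Sorokin \cite{GRS} for type II ($m_1=0$). The mixed problem is due to Sorokin. For $m_1=m_2=0$, ratio asymptotics are the content of Rakhmanov's theorem \cite{Rak} and of its extension by Denisov \cite{Den}; type II was treated in \cite{ALR,LL}. The general theorems, stated below, are due to Fidalgo Prieto, L\'opez Garc\'{\i}a, L\'opez Lagomasino and Sorokin \cite{FLLS}. They were extended to unordered multi-indices in \cite{FL} by reduction to \cite{FLLS}, and \cite{Lop} is a later exposition. Our aim is to simplify their proofs.

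A \emph{ray sequence} is an infinite sequence $\Lambda$ of distinct multi-indices along which $n_{i,k}/|\n_1|\to p_{i,k}>0$ for all $i,k$. Put
\[
P_j=\sum_{k\geq j}p_{1,k},\qquad P_{-j}=\sum_{k\geq j}p_{2,k},\qquad j\geq0,
\]
so that $P_0=1$ and $P_{m_1+1}=P_{-m_2-1}=0$. Let $V^\mu(z)=-\int\log|z-x|\,d\mu(x)$. The associated equilibrium problem asks for probability measures $\overline\mu_j$ on $E_j$ and real constants $\omega_j$, $-m_2\leq j\leq m_1$, with
\begin{equation}\label{equil}
P_j^2V^{\overline\mu_j}-\frac{P_jP_{j-1}}2V^{\overline\mu_{j-1}}-\frac{P_jP_{j+1}}2V^{\overline\mu_{j+1}}
\ \begin{cases}=\omega_j&\text{on }\supp\overline\mu_j,\\ \geq\omega_j&\text{on }E_j.\end{cases}
\end{equation}
A measure $\sigma$ is \emph{regular} if the leading coefficients $\kappa_n$ of the orthonormal polynomials of $|\sigma|$ satisfy $\kappa_n^{1/n}\to1/\operatorname{cap}(\supp\sigma)$. A compact set $E\subset\R$ is \emph{regular} if the Green function of $\overline\C\setminus E$ with pole at $\infty$ tends to zero at every point of $E$. A limit followed by $\K\subset\Omega$ is uniform on compact subsets of $\Omega$.

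\begin{thm}\label{log}
Let $\Lambda$ be a ray sequence, and let every $\sigma_j$ and every $E_j$ be regular. Then \eqref{equil} has exactly one solution, and for $j=-m_2-1,\ldots,m_1$
\[
\lim_{\n\in\Lambda}|\A_{\n,j}|^{1/|\n_1|}
=\exp\Big(P_{j+1}V^{\overline\mu_{j+1}}-P_jV^{\overline\mu_j}-2\sum_{k=j+1}^{m_1}\frac{\omega_k}{P_k}\Big),
\quad\K\subset\C\setminus(\Delta_j\cup\Delta_{j+1}).
\]
\end{thm}

For the second theorem, suppose instead that $E_j$ is the disjoint union of an interval $\wD_j=[\alpha_j,\beta_j]$, $\alpha_j<\beta_j$, on which $|\sigma_j'|>0$ a.e., and of a set $e_j$ with no accumulation points outside $\wD_j$. Let $\mathcal R$ be the Riemann surface with sheets $\overline\C\setminus(\wD_j\cup\wD_{j+1})$, $j=-m_2-1,\ldots,m_1$, in which sheets $j-1$ and $j$ are glued crosswise along $\wD_j$. Its genus is zero.

Fix $l=(l_1;l_2)$ with $0\leq l_i\leq m_i$, and let $\n^l$ be obtained from $\n$ by adding $1$ to $n_{1,l_1}$ and to $n_{2,l_2}$. Let $\psi$ map $\mathcal R$ conformally onto $\overline\C$, with its pole at the point $\infty$ of sheet $l_1$ and its zero at the point $\infty$ of sheet $-l_2-1$. Denote its branches by $\psi_j$. We fix $\psi$ by requiring that the Laurent expansion of $\psi_{m_1}$ at $\infty$ have leading coefficient $1$.

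\begin{thm}\label{ratio}
Let the measures be as just described. Let $\Lambda$ be a ray sequence with $p_{i,k}=1/(m_i+1)$ for all $i,k$, such that both parts of every $\n^l$, $\n\in\Lambda$, still have nonincreasing components. Then for $j=-m_2-1,\ldots,m_1$
\[
\lim_{\n\in\Lambda}\frac{\A_{\n^l,j}}{\A_{\n,j}}=\psi_j,\qquad\K\subset\C\setminus(E_j\cup E_{j+1}).
\]
In particular, the limit is analytic and one to one in $\C\setminus(\wD_j\cup\wD_{j+1})$.
\end{thm}

The case $j=0$ gives Theorems 1 and 2 of \cite{FLLS}, and general $j$ gives its Theorems 5 and 7 (numbered as in the arXiv version). There, the ratio theorem assumes that $(m_i+1)n_{i,0}-|\n_i|$ is bounded. Here it need only be $o(|\n_1|)$.

The proof of Theorem \ref{log} in \cite{FLLS} locates the zeros with the help of the AT property. It then applies, level by level, a version of the Gonchar--Rakhmanov theorem \cite{GR}, which it derives from equilibrium measures with external field and weighted Fekete polynomials. We replace the first part by one count of zeros, and the second by two direct estimates (Lemma \ref{two}). The count is not new: it is the one used for multi-level Hermite--Pad\'e approximants in \cite[Section 2]{GLM}, following Lysov's work \cite{Lys}. Lemmas \ref{chain} and \ref{step} are standard \cite{GRS,FLLS}, and we include their proofs. The first of the two estimates is a quantitative form of the classical argument that the support separates the zeros; testing an extremal polynomial by altering its zeros is in the spirit of \cite{GR}. The second uses the familiar device of absorbing a weight into a power of a polynomial.

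The proofs of ratio asymptotics in \cite{ALR,LL,FLLS} rest on ratio and relative asymptotics for varying measures (see \cite{BCL}), and on a uniqueness theorem for a system of boundary value problems. We use none of this. From those papers we keep the idea of studying real combinations of two neighboring forms. Our key step, Lemma \ref{glue}, is an analogue of the theorem of Breimesser and Pearson \cite{BP}, from which Remling \cite{Rem} derived the Denisov--Rakhmanov theorem by identifying reflectionless limits. We follow that plan, but prove the analogue directly by Cauchy's theorem.

Besides classical function theory, we use three textbook facts.
\begin{itemize}
\item[(F1)] If a positive measure $\sigma$ and its support are regular, $g$ is the Green function above, and $T_n\not\equiv0$ are polynomials with $\deg T_n\leq Mn$, then
\[
\limsup_{n}\frac1n\log\frac{|T_n(z)|}{\|T_n\|_{L^2(\sigma)}}\leq Mg(z).
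\]
This is \cite[Theorem 3.2.3]{StT} combined with the Bernstein--Walsh inequality.
\item[(F2)] If $\tau$ is the difference of two compactly supported positive measures of equal mass and finite energy, then $I(\tau):=\int V^\tau d\tau>0$ unless $\tau=0$ \cite[Lemma I.1.8]{SaT}.
\item[(F3)] Let $\mu,\nu$ be compactly supported positive measures with $\nu(\C)\leq\mu(\C)$ and $I(\mu)<\infty$. If $V^\mu\leq V^\nu+c$ on $\supp\mu$, then this holds in all of $\C$ \cite[Theorem II.3.2]{SaT}.
\end{itemize}

Theorem \ref{log} is proved in Sections \ref{s2}, \ref{s4} and \ref{s5}. Sections \ref{s3} and \ref{s6} are needed only for Theorem \ref{ratio}.

\section{Normality and orthogonality relations}\label{s2}

We call $G=(G_{-m_2-1},\ldots,G_{m_1})$ a \emph{chain} if $G_{m_1}$ and the functions
\begin{equation}\label{ch}
G_{j-1}(z)-\int\frac{G_j(x)}{z-x}\,d\sigma_j(x),\qquad j=-m_2,\ldots,m_1,
\end{equation}
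are real polynomials. Thus $G_j$ is holomorphic off $E_{j+1}$. The chain has \emph{type} $(d_j)$ if $G_j=\mathcal O(z^{d_j})$ at infinity for all $j$. To a type we attach the integers
\[
N_{-m_2-1}=0,\qquad N_{j+1}=N_j-d_j-1 .
\]

\begin{lem}\label{chain}
The forms $\A_{\n,j}$ of any solution of \eqref{def} make up a chain of type $d_j=n_{1,j}-1$ for $j\geq0$ and $d_{-k-1}=-n_{2,k}-1$ for $k\geq0$.
\end{lem}

\begin{proof}
For $j\leq0$ the function \eqref{ch} is zero. For $j\geq1$ it is the polynomial
\[
a_{\n,j-1}(z)+\sum_{k\geq j}\int\frac{a_{\n,k}(z)-a_{\n,k}(x)}{z-x}\,ds^1_{j,k}(x).
\]
The growth for $j\geq0$ is clear from the ordering of $\n_1$. Next we claim that $\int p\,\A_{\n,-k}\,ds^2_{k,i}=0$ whenever $k\leq i\leq m_2$ and $\deg p<n_{2,i}$. For $k=0$ this is \eqref{def}. If it holds for $k$, and $i>k$, then Fubini's theorem gives
\[
\int p\,\A_{\n,-k-1}\,ds^2_{k+1,i}=\int\widetilde p\,\A_{\n,-k}\,d\sigma^2_k-\int p\,\A_{\n,-k}\,ds^2_{k,i}=0,
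\]
because $\widetilde p(t)=\int\frac{p(x)-p(t)}{x-t}\,ds^2_{k+1,i}(x)$ has degree less than $n_{2,i}\leq n_{2,k}$. The case $i=k$ of the claim says that $\A_{\n,-k-1}=\mathcal O(z^{-n_{2,k}-1})$.
\end{proof}

Changing the sign of $\sigma_j$ and of all $G_k$ with $k<j$ takes chains to chains. It does not affect the moduli and ratios in our theorems. So \emph{from now on every $\sigma_j$ is positive}.

\begin{lem}\label{step}
Let $G$ be a chain of type $(d_j)$. Let $T$ be a real polynomial of degree $N_{j-1}+i$, with no zeros on $\Delta_j$, such that $G_{j-1}/T$ is holomorphic off $\Delta_j$. Then for every polynomial $q$
\begin{align}
\frac{qG_{j-1}}{T}(z)&=\int\frac{qG_j}{T}(x)\,\frac{d\sigma_j(x)}{z-x}&&\text{if }\deg q\leq N_j+i,\label{rep}\\
0&=\int\frac{qG_j}{T}\,d\sigma_j&&\text{if }\deg q<N_j+i.\label{orth}
\end{align}
If $G_j\not\equiv0$, it changes sign at least $N_j+i$ times in the interior of $\Delta_j$.
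\end{lem}

\begin{proof}
The difference of the two sides of \eqref{rep} is holomorphic off $\Delta_j$ and vanishes at infinity. By \eqref{ch} it is also holomorphic near $\Delta_j$, so it is zero. The coefficient of $1/z$ gives \eqref{orth}. If there were fewer sign changes, some $q$ admissible in \eqref{orth} would make the integrand of one sign, with only finitely many zeros on $E_j$.
\end{proof}

\begin{lem}\label{count}
Let $G\neq0$ be a chain of a type for which $N_j\geq0$ for all $j\leq m_1$, and put $\delta=d_{m_1}-N_{m_1}$. Then each $G_j$ changes sign at least $N_j$ times in the interior of $\Delta_j$, and has at most $N_j+\delta$ zeros in $\C\setminus\Delta_{j+1}$, counting multiplicities.
\end{lem}

\begin{proof}
Let $k$ be the largest index with $G_k\not\equiv0$. By \eqref{ch}, $G_k$ is a polynomial. Also $G_j\not\equiv0$ for $j<k$, since the Cauchy transform of a nonzero real measure is not a polynomial. Apply Lemma \ref{step} repeatedly with $i=0$, starting from $T=1$ and using the sign changes found at each step as the zeros of the next $T$. This gives $N_j$ sign changes of $G_j$ for all $j\leq k$. Hence $N_k\leq d_k$, that is, $N_{k+1}<0$. So $k=m_1$.

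If some $G_j$ had more than $N_j+\delta$ zeros off $\Delta_{j+1}$, we could start the same process at $G_j$ with a real $T$ and $i>\delta$. The polynomial $G_{m_1}$ would then have more than $d_{m_1}$ zeros, which is impossible.
\end{proof}

For the type in Lemma \ref{chain}, the relation $|\n_1|=|\n_2|+1$ yields
\[
N_{-j}=\sum_{k\geq j}n_{2,k}\quad(0\leq j\leq m_2),\qquad N_j=\sum_{k\geq j}n_{1,k}-1\quad(0\leq j\leq m_1),\qquad\delta=0 .
\]
We now drop the index $\n$ and write $A_j=\A_{\n,j}$. By Lemma \ref{count}, $A_j$ has exactly $N_j$ zeros off $\Delta_{j+1}$, all simple and interior to $\Delta_j$. Let $Q_j$ be the monic polynomial with these zeros, and $Q_{-m_2-1}=Q_{m_1+1}=1$.

For $-m_2\leq j\leq m_1$, fix a compact interval $J_j$ that contains $\Delta_j$ in its interior and does not meet $\Delta_{j\pm1}$. On $J_j$ the function $A_j/(Q_{j-1}Q_j)$ has a constant sign $\epsilon_j$. Put
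\[
w_j=\frac{\epsilon_jA_j}{Q_{j-1}Q_j}>0,\qquad\gamma_j=\int Q_j^2w_j\,d\sigma_j,\qquad d\nu_j=\frac{Q_j^2w_j\,d\sigma_j}{\gamma_j},\qquad\gamma_{m_1+1}=1 .
\]
The symbol $\asymp$ means that the quotient of the two sides lies between positive constants independent of $\n$.

\begin{prop}\label{normal}
The solution of \eqref{def} is unique up to a factor, and $\deg a_{\n,j}=n_{1,j}-1$ for all $j$. The polynomial $Q_j$ is orthogonal to all polynomials of lower degree with respect to $w_j\,d\sigma_j$, and
\begin{equation}\label{form}
A_{j-1}=\epsilon_j\gamma_j\frac{Q_{j-1}}{Q_j}\,\widehat\nu_j\quad\text{in }\C\setminus E_j,\qquad j=-m_2,\ldots,m_1 .
\end{equation}
With the monic normalization, for $j=-m_2-1,\ldots,m_1$,
\begin{equation}\label{size}
\Big|\frac{A_j}{Q_j}\Big|\asymp\frac{\gamma_{j+1}}{|Q_{j+1}|}\quad\text{on compact subsets of }\C\setminus\Delta_{j+1}.
\end{equation}
\end{prop}

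\begin{proof}
Orthogonality and \eqref{form} are \eqref{orth} and \eqref{rep} with $T=Q_{j-1}$, taking $q=Q_j$ in the latter. They show, together with the count of zeros of $A_{m_1}$, that every $A_j$ has exact order $d_j$ at infinity. For $j\geq 0$ we have $a_{\n,j}=A_j+\mathcal O(z^{d_j-1})$, so every nonzero solution has full degrees. This implies uniqueness.

For $j=m_1$, \eqref{size} is the equality $A_{m_1}=Q_{m_1}$. For other $j$ it follows from \eqref{form} by compactness, since $\widehat\nu(z)$ is jointly continuous and nonzero when $\nu$ is a probability measure on $\Delta_{j+1}$ and $z\notin\Delta_{j+1}$.
\end{proof}

\section{Interlacing properties}\label{s3}

Let $n_{1,m_1}\geq2$, let $A$ and $B$ be the chains of $\n$ and $\n^l$, and put $f_{\n,j}=B_j/A_j$. We need the interlacing of zeros in the form of a mapping property of $f_{\n,j}$. Denote the open upper and lower half-planes by $\C^\pm$. For a chain $G$ set
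\[
G_j^\#=G_j\widehat\sigma_j-G_{j-1}.
\]
By \eqref{ch}, this function extends holomorphically to $\C\setminus\Delta_{j+1}$.

\begin{lem}\label{pencil}
Each $f_{\n,j}$ maps $\C^+$ into $\C^+$ or into $\C^-$. In the first case, if $j\geq-m_2$, then $B_jA_j^\#-A_jB_j^\#<0$ on $J_j$.
\end{lem}

\begin{proof}
The chains $A,B$ are linearly independent, because $f_{\n,l_1}$ has a pole at infinity. Both have the type obtained from that of $A$ by adding $1$ to $d_{l_1}$. The integers $N_j^*$ of this type are nonnegative, and $\delta=1$. Let $G$ be any nontrivial real combination of $A$ and $B$. By Lemma \ref{count}, $G_j$ has at most one zero off $\Delta_{j+1}$ besides $N_j^*$ sign changes, so all these zeros are real and simple. Hence $f_{\n,j}$ takes no value in $\R\cup\{\infty\}$ on $\C^+$, which proves the first assertion. Moreover, $A_j$ and $B_j$ have no common zero on $J_j$, since otherwise some $G_j$ would have a double zero.

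Fix $x_0\in J_j$ and take $G=B_j(x_0)A-A_j(x_0)B$, so that $G_j(x_0)=0$. We must show that $G_j^\#(x_0)<0$. Since $f_{\n,j}$ preserves $\C^+$, it increases between its poles, and so $G_j'(x_0)=(B_jA_j'-A_jB_j')(x_0)\leq0$. The zero is simple, so $G_j'(x_0)<0$.

Let the zeros of $T$ be $N^*_{j-1}$ sign changes of $G_{j-1}$ in $\Delta_{j-1}$, and let those of $q$ be the zeros of $G_j$ in $J_j\setminus\{x_0\}$. Then $\deg q\leq N_j^*$ and $G_j=(x-x_0)qTh$, where $h$ has no zeros on $J_j$. By \eqref{rep},
\[
\frac{qG_j^\#}{T}(z)=\int\frac{(qG_j/T)(z)-(qG_j/T)(x)}{z-x}\,d\sigma_j(x).
\]
At $z=x_0$ the right side is $\int q^2h\,d\sigma_j$. Therefore
\[
\frac{G_j^\#(x_0)}{G_j'(x_0)}=\frac{\int q^2h\,d\sigma_j}{(q^2h)(x_0)}>0 .\qedhere
\]
\end{proof}

\section{Asymptotic distribution of zeros}\label{s4}

Let $\Lambda$ be a ray sequence and write $n=|\n_1|$. Every subsequence of $\Lambda$ has a further subsequence along which, for $j=-m_2,\ldots,m_1$,
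\begin{equation}\label{sub}
\frac1n\sum_{Q_j(x)=0}\delta_x\to\lambda_j\ \text{ weak-star},\qquad
\frac1n\log\frac{\gamma_{j+1}}{\gamma_j}\to c_j\in[-\infty,+\infty].
\end{equation}
The mass of $\lambda_j$ is $\lim N_j/n=P_j$, and $\frac1n\log|Q_j|\to-V^{\lambda_j}$ locally uniformly off $\Delta_j$. With $\lambda_{-m_2-1}=\lambda_{m_1+1}=0$, put
\[
\phi_j=V^{\lambda_{j-1}}+V^{\lambda_{j+1}},\qquad U_j=2V^{\lambda_j}-\phi_j,\qquad v_j=w_j/\gamma_{j+1}.
\]
By \eqref{size}, $v_j\asymp1/|Q_{j-1}Q_{j+1}|$ on $\Delta_j$. Hence
\begin{equation}\label{weight}
\frac1n\log v_j\to\phi_j\ \text{ uniformly on }\Delta_j,\qquad\frac1n\log\int Q_j^2v_j\,d\sigma_j\to-c_j .
\end{equation}

\begin{lem}\label{two}
\begin{itemize}
\item[(a)] There is a point of $E_j$ strictly between any two zeros of $Q_j$. Moreover, $\supp\lambda_j\subset E_j$, $c_j>-\infty$, and $U_j\leq c_j$ on $\supp\lambda_j$.
\item[(b)] If $\sigma_j$ and $E_j$ are regular, then $c_j<+\infty$ and $U_j\geq c_j$ on $E_j$.
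\end{itemize}
\end{lem}

\begin{proof}
We omit the index $j$.

(a) Let $x_1<x_2$ be zeros of $Q$, and write $Q=(x-x_1)(x-x_2)R$. The product $QR$ is nonpositive on $(x_1,x_2)$ and nonnegative elsewhere, and $\int QRv\,d\sigma=0$. So $(x_1,x_2)$ carries exactly half of $\int|QR|v\,d\sigma$. If $L$ is the length of $\Delta$, then $|Q|\leq L^2|R|$ on $\Delta$, and we obtain
\[
0<\int Q^2v\,d\sigma\leq2L^2\int_{(x_1,x_2)}|QR|v\,d\sigma\leq2L^4\sigma(E)\,R(\xi)^2v(\xi)
\]
for some $\xi\in E\cap(x_1,x_2)$.

Given $x_0\in\supp\lambda$, we can choose $x_1,x_2\to x_0$ along the subsequence. Then $\xi\to x_0$, so $x_0\in E$. For each $\eta>0$ we eventually have $|\xi-t|\leq|x_0-t|+\eta$ for all $t$. Letting first $n\to\infty$ and then $\eta\to0$, we get $\limsup\frac1n\log|R(\xi)|\leq-V^\lambda(x_0)$. Now \eqref{weight} gives $-c\leq-U(x_0)$. In particular, $c>-\infty$.

(b) Given $\varepsilon>0$, choose by Weierstrass' theorem a real polynomial $p$ with $|\log p^2-\phi|<\varepsilon$ on $E$. Then $p^{2n}\leq e^{2n\varepsilon}v$ on $E$ for large $n$. Apply (F1) to $Qp^n$, whose degree is at most $Mn$ with $M=1+\deg p$. By \eqref{weight}, for nonreal $z$ with $p(z)\neq0$,
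\[
-2V^\lambda(z)+\log|p(z)|^2\leq-c+2\varepsilon+2Mg(z).
\]
Thus $c<+\infty$. Take $z=x+iy$ with $x\in E$, note that $V^\lambda(z)\leq V^\lambda(x)$, and let $y\to0$. Since $g(z)\to0$, we find that $U(x)\geq c-3\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{log}}\label{s5}

By Lemma \ref{two}, each limit in \eqref{sub} gives a solution $\overline\mu_j=\lambda_j/P_j$, $\omega_j=P_jc_j/2$ of \eqref{equil}.

Let $\lambda_j'/P_j$ be any other solution, with corresponding functions $U_j'$, and put $\tau_j=\lambda_j-\lambda_j'$. All these measures have finite energy, because their potentials are bounded on their supports. The equilibrium conditions give $\int U_j\,d\tau_j\leq0\leq\int U_j'\,d\tau_j$. Therefore, with $\tau_{-m_2-1}=\tau_{m_1+1}=0$,
\[
0\geq\sum_{j=-m_2}^{m_1}\int(U_j-U_j')\,d\tau_j=\sum_{j=-m_2}^{m_1+1}I(\tau_j-\tau_{j-1}).
\]
By (F2), all $\tau_j$ vanish. So the solution is unique, and \eqref{sub} holds along the whole of $\Lambda$. Consequently,
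\[
\frac1n\log|Q_j|\to-P_jV^{\overline\mu_j},\qquad\frac1n\log\gamma_{j+1}\to-\sum_{k=j+1}^{m_1}c_k=-2\sum_{k=j+1}^{m_1}\frac{\omega_k}{P_k}.
\]
Substitution in \eqref{size} finishes the proof. \hfill$\Box$

\section{Ratio asymptotic}\label{s6}

We now assume the hypotheses of Theorem \ref{ratio}. The first lemma is a Markov type theorem, together with a description of what happens at the mass points. It applies to the multi-indices $\n^l$ as well as to $\n$.

\begin{lem}\label{markov}
Let $-m_2\leq j\leq m_1$.
\begin{itemize}
\item[(a)] $\lim_{\n\in\Lambda}A_{j-1}/A_j=0$, \ $\K\subset\C\setminus(\Delta_{j-1}\cup\Delta_j\cup\Delta_{j+1})$.
\item[(b)] On any compact subset of $\C\setminus E_j$, the functions $Q_j$ and $\widehat\nu_j$ have no zeros for large $n$.
\item[(c)] Let $x>\beta_j$, $x\notin E_j$. For large $n$ we have $\widehat\nu_j(x)>0$, and $(x,\infty)$ contains as many zeros of $Q_j$ as points of $E_j$. For $x<\alpha_j$ the same holds with $\widehat\nu_j(x)<0$ and $(-\infty,x)$.
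\end{itemize}
\end{lem}

\begin{proof}
It suffices to argue along a subsequence satisfying \eqref{sub}. Let $x>\beta_j$, $x\notin E_j$, and let $k$ be the finite number of points of $E_j$ in $(x,\infty)$. The zeros of $Q_j$ are interior to $\Delta_j$ and are separated by $E_j$, so at most $k$ of them lie in $[x,\infty)$. The same is true on the left. Hence $\supp\lambda_j\subset\wD_j$. We claim that
\begin{equation}\label{strict}
U_j<c_j\quad\text{in }\C\setminus\wD_j .
\end{equation}
We may assume that $c_j$ is finite. Our choice of $p_{i,k}$ gives $P_{j-1}+P_{j+1}\leq2P_j$, so Lemma \ref{two}(a) and (F3) show that $U_j\leq c_j$ everywhere. In $\C\setminus\wD_j$ the function $U_j$ is subharmonic. It is not constant there, since it either fails to be harmonic or equals $2V^{\lambda_j}$. The maximum principle now gives \eqref{strict}. By \eqref{size}, $\frac1n\log|A_{j-1}/A_j|\to U_j-c_j$ on the compact sets in (a), and (a) follows.

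Let $\xi\in e_j$. This point is an atom of $\sigma_j$, and $\int Q_j^2v_j\,d\sigma_j\geq\sigma_j(\{\xi\})Q_j(\xi)^2v_j(\xi)$. If the zeros of $Q_j$ stayed away from $\xi$ along a subsequence, \eqref{weight} would give $U_j(\xi)\geq c_j$, against \eqref{strict}. So some zero $\zeta$ of $Q_j$ tends to $\xi$. This accounts for all $k$ possible zeros in $[x,\infty)$, and likewise on the left, which proves the assertions about $Q_j$.

If $\zeta=\xi$, then $\nu_j(\{\xi\})=0$. Otherwise, orthogonality of $Q_j(t)$ to $Q_j(t)/(t-\zeta)$ reads $\int d\nu_j(t)/(t-\zeta)=0$, whence
\[
\nu_j(\{\xi\})\leq\frac{|\xi-\zeta|}{\dist(\zeta,E_j\setminus\{\xi\})}\to0 .
\]
Thus every weak-star limit of the $\nu_j$ is a probability measure on $\wD_j$. Its Cauchy transform has no zeros in $\C\setminus\wD_j$, is positive to the right of $\wD_j$, and is negative to the left. This proves the assertions about $\widehat\nu_j$.
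\end{proof}

The next lemma is the only place where the condition $\sigma_j'>0$ a.e. enters.

\begin{lem}\label{glue}
Suppose that, along a subsequence, $f_{\n,j}\to f_j$ in $\C^+$ and $f_{\n,j-1}\to f_{j-1}$ in $\C^-$, locally uniformly in the spherical metric. Then these limits are restrictions of one function on $\C^+\cup(\alpha_j,\beta_j)\cup\C^-$. This function is either a constant in $\R\cup\{\infty\}$, or holomorphic and nowhere real.
\end{lem}

\begin{proof}
By Lemma \ref{pencil}, after passing to a subsequence and replacing $B$ by $-B$ if necessary, we may assume that $f_{\n,j}(\C^+)\subset\C^+$. Put
\[
X=B+iA,\qquad Y=B-iA,\qquad F_k=\frac{Y_k}{X_k}=\frac{f_{\n,k}-i}{f_{\n,k}+i},
\]
and define
\[
r=\frac{X_j^\#}{X_j}=\widehat\sigma_j-\frac{X_{j-1}}{X_j},\qquad
u=\frac{X_jY_j^\#-Y_jX_j^\#}{X_j^2}=\frac{Y_jX_{j-1}-X_jY_{j-1}}{X_j^2}.
\]
Then
\begin{equation}\label{jump}
F_j-F_{j-1}=\frac{u}{\widehat\sigma_j-r}.
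\end{equation}

Let $D$ be the closed upper half-disk with diameter $J_j$, and let $\Gamma$ be its arc. On $D$ we have $|X_j|\geq\max(|A_j|,|B_j|)>0$ and $|F_j|\leq1$, so $r$ and $u$ are holomorphic on $D$. On $J_j$ we have $Y_j=\overline{X_j}$ and $Y_j^\#=\overline{X_j^\#}$. With Lemma \ref{pencil}, this gives
\begin{equation}\label{onJ}
\Im r<0,\qquad|F_j|=1,\qquad u=F_j\,(\overline r-r)\qquad\text{on }J_j .
\end{equation}
By Lemma \ref{markov}(a), $\varepsilon_\n:=\max_\Gamma(|A_{j-1}/A_j|+|B_{j-1}/B_j|)\to0$, and
\begin{equation}\label{onG}
|\widehat\sigma_j-r|\leq\varepsilon_\n,\qquad|u|\leq2\varepsilon_\n\qquad\text{on }\Gamma .
\end{equation}
Since $\Im\widehat\sigma_j\leq0$ on $\Gamma$, the maximum principle yields $\Im r\leq\varepsilon_\n$ throughout $D$.

We first replace $\widehat\sigma_j$ in \eqref{jump} by a constant $c\in\C^+$. For large $n$ the function $g_c=u/(c-r)$ is holomorphic on $D$. By \eqref{onJ} it is bounded by $2$ on $J_j$, and by \eqref{onG} it tends to zero uniformly on $\Gamma$. Cauchy's theorem gives $\int_{J_j}x^kg_c(x)\,dx\to0$ for every $k\geq0$. Hence $g_c\to0$ weakly in $L^2(J_j)$.

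For almost every $x\in\wD_j$ the boundary value $s(x)=\widehat\sigma_j(x-i0)$ is finite and $\Im s(x)=\pi\sigma_j'(x)>0$. By \eqref{jump},
\[
h_\n(x):=F_j(x)-F_{j-1}(x-i0)=g_{s(x)}(x).
\]
Let $\widetilde s$ be a simple function on $\wD_j$ with values in $\C^+$. By the previous paragraph, $g_{\widetilde s(x)}(x)\to0$ weakly in $L^2(\wD_j)$. Moreover, independently of $\n$,
\[
|g_s-g_{\widetilde s}|=|g_{\widetilde s}|\,\frac{|s-\widetilde s|}{|s-r|}\leq\min\Big(4,\frac{2|s-\widetilde s|}{\Im s}\Big).
\]
The right side tends to zero in $L^2(\wD_j)$ as $\widetilde s\to s$ a.e. Therefore $h_\n\to0$ weakly in $L^2(\wD_j)$.

From \eqref{jump} and \eqref{onJ} we also get $|F_{j-1}(x-i0)|=|s-\overline r|/|s-r|<1$ a.e. on $\wD_j$. By Lemma \ref{pencil}, $|F_{j-1}|$ never equals $1$ in $\C^-$, so $|F_{j-1}|<1$ there. Let $H_\n$ equal $F_j$ in $\C^+$ and $F_{j-1}$ in $\C^-$, and let $C$ be the circle with diameter $\wD_j$. Since $|H_\n|\leq1$, Cauchy's formula applies in both half-disks. For nonreal $z$ inside $C$ it gives
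\[
H_\n(z)=\frac1{2\pi i}\oint_C\frac{H_\n(\zeta)}{\zeta-z}\,d\zeta+\frac1{2\pi i}\int_{\wD_j}\frac{h_\n(x)}{x-z}\,dx .
\]
The second term tends to zero. The first converges, by dominated convergence, to a function holomorphic inside $C$. So $\lim H_\n$ extends holomorphically across $(\alpha_j,\beta_j)$. The extension is a unimodular constant or has modulus less than $1$ everywhere. Inverting the M\"obius map gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Let $\Omega_j=\C\setminus(E_j\cup E_{j+1})$. By \eqref{form} and Lemma \ref{markov}(b), on each compact subset of $\Omega_j$ the function $f_{\n,j}$ is holomorphic and free of zeros for large $n$. It is real only at real points, so on a small disk it omits $(-\infty,0]$ or $[0,\infty)$. By the theorems of Montel and Hurwitz, every subsequence has a further one along which each $f_{\n,j}$ converges in $\Omega_j$ to a limit $f_j$. The limit is identically $0$, identically $\infty$, or holomorphic without zeros. We must prove that $f_j=\psi_j$.

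Put $k_{l_1}=1$, $k_{-l_2-1}=-1$, and $k_j=0$ otherwise. By Proposition \ref{normal}, $z^{-k_j}f_{\n,j}$ is holomorphic and free of zeros in a fixed neighborhood of $\infty$, and it equals $1$ at $\infty$ when $j=m_1$. The maximum principle, applied to these functions and their reciprocals, shows that $f_{m_1}\not\equiv0,\infty$. By Lemma \ref{glue} the same is true of every $f_j$. Consequently $z^{-k_j}f_j$ is holomorphic and nonzero at $\infty$, with value $1$ when $j=m_1$. In particular $f_{l_1}$ is not constant, so no $f_j$ is constant.

By uniqueness, $\psi$ commutes with complex conjugation on the sheets. Hence the curve $\psi^{-1}(\R\cup\{\infty\})$ is the fixed set of this conjugation. It consists of the components of $\R\setminus(\wD_j\cup\wD_{j+1})$ on the sheets $j$, joined at the branch points and at the points at infinity. By Lemma \ref{glue} and its reflection in the real axis, the $f_j$ are the branches of a function $f$ that is holomorphic and nowhere real off this curve. On the curve, outside a countable set, $f$ is continuous, real and nonzero. We follow its sign along the curve.

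\emph{Within a component.} Let $x,y\in\Omega_j$ lie in the same component. By \eqref{form} and Lemma \ref{markov}(c), for large $n$ both $A_j(x)/A_j(y)$ and $B_j(x)/B_j(y)$ have the sign $(-1)^k$, where $k$ is the number of points of $E_j\cup E_{j+1}$ between $x$ and $y$. So $f_j(x)$ and $f_j(y)$ have the same sign.

\emph{At a branch point.} By \eqref{form}, $A_{j-1}/A_j=\gamma_j\widehat\nu_j/(Q_j^2w_j)$ is positive at the right end of $J_j$ and negative at the left end. The same holds for $B$. So $f_{j-1}$ and $f_j$ have the same sign at each end of $J_j$, and the sign of $f$ does not change at $\alpha_j$ or $\beta_j$.

\emph{At infinity.} If $k_j=0$, then $f_j$ is holomorphic and nonzero at $\infty$, and the sign does not change there.

The sign can therefore change only at the zero and the pole of $\psi$. Thus $\Phi=f\circ\psi^{-1}$ maps $\C^+$ into $\C^+$ or $\C^-$, and the bounded harmonic function $\arg\Phi$ has constant boundary values on each of $(-\infty,0)$ and $(0,\infty)$, outside a countable set. These two values differ by $0$ or $\pm\pi$. It follows that $\Phi(w)=Cw^k$ with $k\in\{-1,0,1\}$. The pole of $f_{l_1}$ at infinity forces $k=1$, and the normalization on sheet $m_1$ gives $C=1$. Hence $f=\psi$.
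\end{proof}

\end{document}
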